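# A short proof of the Rayleigh–Taylor stability criterion for two viscous fluids in a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilke determined the critical surface tension for the flat interface between two viscous fluids in a cylinder with a slip wall and a right contact angle. We give a short proof of his theorem in the same function spaces, including the existence theory on which it rests. Separation of variables replaces localization and reduces the linear theory to an estimate for ordinary differential equations. Stability follows from compactness of the linear time-one map. Instability follows from one explicit test field, which also settles the critical case.

## 1. The theorem

Let $G\subset\mathbb R^2$ be a bounded domain with $C^4$ boundary and outer normal $\nu$. Let $I=(H_1,H_2)\ni0$, $I_1=(H_1,0)$ and $I_2=(0,H_2)$. Put
$$\Omega=G\times I,\quad \Sigma=G\times\{0\},\quad \dot\Omega=\Omega\setminus\Sigma,\quad S_1=\partial G\times I,\quad S_2=G\times\{H_1,H_2\}.$$
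Points of $\Omega$ are written $(x,y)$. Fluid 1 lies below $\Gamma(t)=\{y=h(t,x)\}$ and fluid 2 above it. The density $\rho$ and viscosity $\mu$ are positive constants in each fluid, and $\sigma>0$ is the surface tension. We write $[\![f]\!]=f_2-f_1$ for jumps, and $\gamma=[\![\rho]\!]\gamma_a$, where $\gamma_a>0$ is the gravitational acceleration. Set
$$DV=\nabla V+\nabla V^{\mathsf T},\qquad N=(-\nabla_xh,1),\qquad \mathcal H(h)=\operatorname{div}_x(\nabla_xh/|N|).$$
The velocity $V$ and modified pressure $P$ satisfy
$$
\begin{aligned}
&\rho(\partial_tV+V\cdot\nabla V)-\mu\Delta V+\nabla P=0,\quad \operatorname{div}V=0&&\text{in }\Omega\setminus\Gamma,\\
&[\![V]\!]=0,\quad \partial_th=V\cdot N,\quad [\![P]\!]N-[\![\mu DV]\!]N=(\sigma\mathcal H(h)+\gamma h)N&&\text{on }\Gamma,\\
&V\cdot\nu=0,\quad (DV)\nu\parallel\nu&&\text{on }S_1,\\
&V=0\ \text{ on }S_2,\qquad \partial_\nu h=0\ \text{ on }\partial G.
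\end{aligned}\tag{1.1}
$$

We use the setting of [W1]. Fix $p>5$, and fix $\chi\in C_c^\infty(I)$ equal to $1$ near $0$. For small $h$, put $\Theta^0(x,y)=(x,y+\chi(y)h(x))$ and
$$\|(V,h)\|=\|V\circ\Theta^0\|_{W_p^{2-2/p}(\dot\Omega)}+\|h\|_{W_p^{3-2/p}(G)}.$$
The phase manifold $\mathcal{PM}$ consists of the pairs of finite norm that satisfy the last two lines of (1.1) and
$$\textstyle\int_Gh=0,\qquad \operatorname{div}V=0,\qquad [\![V]\!]=0,\qquad [\![\mu DV]\!]N\parallel N.$$
Abbreviate $L_p(0,T;Y)$ to $L_p(Y)$, and similarly for Sobolev spaces. Put $\mathbb U=W_p^1(L_p(\Omega))\cap L_p(W_p^2(\dot\Omega))$. A *strong solution* on $[0,T]$ has
$$V\circ\Theta^0\in\mathbb U^3,\qquad P\circ\Theta^0\in L_p(W_p^1(\dot\Omega)),\qquad h\in W_p^1(W_p^{2-1/p}(G))\cap L_p(W_p^{3-1/p}(G)).$$
Pressures that differ by a function of $t$ are identified.

Let $\lambda_1$ be the first positive Neumann eigenvalue of $G$. Let $s_*$ be the supremum of $\operatorname{Re}\lambda$ over the eigenvalues of the linearized problem, that is, over its nonzero solutions proportional to $e^{\lambda t}$. This is the spectral bound $s(L)$ of [W1].

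**Theorem.**

1. *If $\gamma<\sigma\lambda_1$, then $s_*<0$. For every $\eta\in[0,-s_*)$ there are $\delta,M>0$ such that each $(V_0,h_0)\in\mathcal{PM}$ of norm at most $\delta$ generates a unique global strong solution, and*
$$\|(V(t),h(t))\|\le Me^{-\eta t}\|(V_0,h_0)\|\qquad(t\ge0).$$
2. *If $\gamma\ge\sigma\lambda_1$, there is $\varepsilon_0>0$ such that $\mathcal{PM}$ contains arbitrarily small data whose strong solutions reach norm $\varepsilon_0$ in finite time.*

### Previous results

For $\gamma\ne\sigma\lambda_1$ this is Wilke's main theorem [W1, §4.3]; see also [W2]. The constant $M$ is omitted from the statement in [W1] but appears in its proof. The remark in Section 6 shows that it is necessary.

Wilke's is the only proof I know. It localizes to six types of model problem and develops auxiliary elliptic and parabolic theories in domains with edges. It then constructs an unstable eigenvalue, parametrizes $\mathcal{PM}$, and splits solutions by spectral projections. Watanabe [Wa] also uses localization, for a one-phase version. Without contact lines, Prüss and Simonett [PS2] proved instability in the whole space, and Wang, Tice and Kim [WT, WTK] found the threshold for periodic layers.

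### What is new

- **Linear theory.** The slip condition differs from a separable boundary condition by a small-plus-compact perturbation. The separable problem is solved on the whole cylinder at once, without charts, wedge problems or estimates for the time regularity of the pressure.
- **Stability.** A comparison with the linear flow on one fixed time interval suffices. There is no parametrization of $\mathcal{PM}$.
- **Instability.** Every small datum of negative energy escapes. The proof uses no spectral theory and includes the case $\gamma=\sigma\lambda_1$, which the theorem in [W1] does not cover.

No result about Stokes or Navier–Stokes equations is quoted. Several ideas are borrowed. The poloidal–toroidal splitting is classical [C]. Joint functional calculus was applied to flat interfaces in [PS1]. The divergence-preserving flattening is Beale's [B]. The instability proof is a virial argument in the tradition of Chetaev; see [PaS, MPS] for direct methods for capillary fluids. The elementary identities (4.3) and (5.2) also occur in [W1] and are proved again here.

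## 2. Standard tools

We use Korn's inequality $\|u\|_{H^1(\Omega)}\lesssim\|Du\|_2$ for $u|_{S_2}=0$, the Aubin–Lions lemma, homotopy invariance of the semi-Fredholm index, and the following facts. Linear problems are complexified when convenient.

**(T1) Scalar Laplacians** [A, DR, T]. Let $E$ be the space of mean-zero functions in $L_p(G)$. The operators $-\Delta_N$ on $E$ and $-\Delta_D$ on $L_p(G)$ are invertible and have a bounded $H^\infty$-calculus of every positive angle.

Put $\Lambda=(-\Delta_N)^{1/2}$. For $0\le s\le3$, let $E^s=D(\Lambda^s)$ if $s$ is an integer, and define $E^s$ by real interpolation with exponent $p$ otherwise. Then $E^s=E\cap W_p^s(G)$, with the condition $\partial_\nu h=0$ if $s>1+1/p$. The scale of $(-\Delta_D)^{1/2}$ is $W_p^s(G)$, with the boundary conditions $\psi=0$ if $s>1/p$ and $\Delta_x\psi=0$ if $s>2+1/p$. The borderline values of $s$ are excluded throughout.

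There is also the Hodge decomposition
$$L_p(G)^2=\nabla_xW_p^1\oplus\nabla_x^\perp W_{p,0}^1\oplus\mathcal N,\qquad \nabla_x^\perp=(-\partial_2,\partial_1).$$
Here $\mathcal N\subset W_p^2(G)^2$ is the finite-dimensional space of fields tangent to $\partial G$ with zero curl and divergence.

**(T2) Joint calculus** [LLM, KW]. Let $\Lambda$ be an invertible operator on a closed subspace $E$ of an $L_p$-space, with a bounded $H^\infty$-calculus of every positive angle. The same then holds for $\Lambda-k_0$ if $k_0>0$ is small. On $\mathcal X=L_p(E)$, let $\partial_t$ have domain ${}_0W_p^1(E)$, where the left subscript means zero initial trace. For $\varepsilon>0$, the bounded holomorphic functions $m$ on
$$\mathcal S=\{(\lambda,k):|\arg\lambda|<\tfrac\pi2+\varepsilon,\ |\arg(k-k_0)|<\varepsilon\}$$
admit a functional calculus with $\|m(\partial_t,\Lambda)\|\lesssim\sup|m|$. In particular, $B=(\partial_t+\Lambda^2)^{1/2}$ is invertible and has a bounded $H^\infty$-calculus of angle less than $\pi/2$.

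**(T3) Sums and traces** [KW, PS3, T]. Let $C$ be an invertible operator on such a space $\mathcal X$, with a bounded $H^\infty$-calculus of angle less than $\pi/2$. Let $\mathcal W^n(C)$ consist of the functions of $y$ with $\partial_y^iC^jf\in L_p(dy;\mathcal X)$ for $i+j\le n$.

On the line, $C\pm\partial_y:\mathcal W^1(C)\to L_p(\mathbb R;\mathcal X)$ are isomorphisms. Hence so is $C^2-\partial_y^2$ on $\mathcal W^2(C)$. The trace space of $\mathcal W^1(C)$ is $Y_C=(\mathcal X,D(C))_{1-1/p,p}$, and $g\mapsto e^{-yC}g$ is a right inverse of the trace on the half-line. Real interpolation commutes with intersecting the domains of commuting sectorial operators. Thus
$$
\begin{gathered}
Y_\Lambda=L_p(E^{1-1/p}),\qquad Y_B={}_0W_p^{1/2-1/2p}(E)\cap Y_\Lambda,\\
B^{-1}Y_B={}_0W_p^{1-1/2p}(E)\cap L_p(E^{2-1/p}).
\end{gathered}\tag{2.1}
$$

**(T4) Parabolic Sobolev spaces** [PS3]. We have $\mathbb U\hookrightarrow C([0,T];W_p^{2-2/p}(\dot\Omega))$. Since $p>5$, elements of $\mathbb U$ and their gradients are continuous up to the boundary of each layer. The one-sided traces of elements of $\mathbb U$ on $\Sigma$ and $S_2$ lie in $W_p^{1-1/2p}(L_p(G))\cap L_p(W_p^{2-1/p}(G))$. The traces of their gradients lie in
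$$\mathbb Y=W_p^{1/2-1/2p}(L_p(G))\cap L_p(W_p^{1-1/p}(G)).$$
Both $\mathbb U$ and $\mathbb Y$ are Banach algebras.

**Lemma 1.** *Let $(C,c)$ be $(\Lambda,k)$ or $(B,(\lambda+k^2)^{1/2})$. If holomorphic symbols $m_y$ satisfy $|m_y|\le\min(|c|,1/y)$ on $\mathcal S$, then $g\mapsto m_y(\partial_t,\Lambda)g$ is bounded from $Y_C$ to $L_p(\mathbb R_+;\mathcal X)$. The same holds for functions of $\Lambda$ acting on $E$.*

*Proof.* If $g=g_0+g_1$, then (T2) gives $\|m_yg\|\lesssim y^{-1}(\|g_0\|+y\|Cg_1\|)$. Taking the infimum gives $\|m_yg\|\lesssim K(y,g)/y$, with Peetre's $K$-functional. The $L_p(dy)$-norm of $K(y,g)/y$ is by definition $\|g\|_{Y_C}$. ∎

## 3. An estimate for ordinary differential equations

Primes denote $y$-derivatives. For a function $f$ on $I_1\cup I_2$, define its *defect* by $\langle f\rangle=(f(H_1),[\![f]\!],f(H_2))$. Let $d(y)$ be the distance from $y$ to $\{H_1,0,H_2\}$. For $(\lambda,k)\in\mathcal S$ put $b=|\lambda+k^2|^{1/2}$. For small $\varepsilon$ we have $b^2\approx|\lambda|+|k|^2$ and $1\lesssim|k|\lesssim b$.

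Consider on $I_1\cup I_2$ the system
$$\rho\lambda U-\mu(U''-k^2U)+kq=0,\qquad \rho\lambda w-\mu(w''-k^2w)+q'=0,\qquad w'=kU,\tag{3.1}$$
with an additional unknown $h\in\mathbb C$ and the conditions
$$-[\![\mu(U'+kw)]\!]=g_1,\qquad [\![q-2\mu w']\!]+\sigma k^2h=g_2,\qquad \lambda h-w(0-)=g_3.\tag{3.2}$$
Consider also the scalar problem
$$\rho\lambda Z-\mu(Z''-k^2Z)=0,\qquad -[\![\mu Z']\!]=g_0.\tag{3.3}$$

**Lemma 2.** *For small $\varepsilon$, these problems are uniquely solvable for all prescribed $\langle U\rangle,\langle w\rangle,\langle Z\rangle,g_0,\dots,g_3$. The solutions are holomorphic on $\mathcal S$. Put*
$$\delta_1=b|\langle U\rangle|+|g_1|,\qquad \delta_2=b^2|\langle w\rangle|/|k|+|g_2|+|kg_3|.$$
*Uniformly on $\mathcal S$, with $\mathbf u=(U,w)$,*
$$
\begin{aligned}
b^2|\mathbf u|+|k\mathbf u'|+|\mathbf u''|+|kq|+|q'|&\lesssim\delta_1\min(b,1/d)+\delta_2\min(|k|,1/d),\\
|k^2h|+|\lambda kh|&\lesssim\delta_1+\delta_2,\\
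b^2|Z|+b|Z'|+|Z''|&\lesssim(b|\langle Z\rangle|+|g_0|)\min(b,1/d).
\end{aligned}
$$

*Proof.* Write $|f|_\partial$ for the maximum of $|f|$ at the ends of a layer. Suppose $f''=c^2f$ on the layer, with $\operatorname{Re}c\gtrsim|c|\gtrsim1$. Writing $f$ as a sum of two exponentials gives
$$|cf|+|f'|\lesssim|cf|_\partial\, e^{-d\operatorname{Re}c},\qquad |cf|_\partial\lesssim|f'|_\partial.\tag{3.4}$$
This applies to $c=k$ and to $c=\beta:=(k^2+\rho\lambda/\mu)^{1/2}$. Note that $|\beta|\approx b$.

*Step 1: one layer.* For a solution of (3.1), the vorticity $\zeta=U'-kw$ satisfies
$$\rho\lambda U=\mu\zeta'-kq,\quad \rho\lambda w=\mu k\zeta-q',\quad w''-k^2w=k\zeta,\quad \zeta''=\beta^2\zeta,\quad q''=k^2q.\tag{3.5}$$
We claim that
$$|\zeta|_\partial\lesssim b(|U|_\partial+|w|_\partial),\qquad |q|_\partial\lesssim b|U|_\partial+b^2|w|_\partial/|k|.\tag{3.6}$$

Translate the layer to $(-\ell,\ell)$ and fix a parity, even or odd. Let $f_c$ be the solution of $f''=c^2f$ of that parity with $f_c(\ell)=1$. By (3.5),
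$$\Big|\int\zeta f_k\Big|=\Big|\big[Uf_k-wf_k'/k\big]_{-\ell}^{\ell}\Big|\lesssim|U|_\partial+|w|_\partial.$$
Parseval's identity in the Dirichlet sine basis gives
$$\int f_\beta f_k=\frac4\ell\sum_n\frac{m_n^2}{(\beta^2+m_n^2)(k^2+m_n^2)},\qquad m_n=\frac{n\pi}{2\ell},$$
where $n\ge1$ runs through the integers of one parity. All terms lie in a sector of opening at most $\pi/2+7\varepsilon<\pi$. Therefore
$$\Big|\int f_\beta f_k\Big|\gtrsim\sum_{m_n\ge b}m_n^{-2}\gtrsim1/b.$$
The part of $\zeta$ of the chosen parity is a multiple of $f_\beta$, so the first bound in (3.6) follows. The second follows from (3.4) and $q'=\mu k\zeta-\rho\lambda w$.

On one layer, (3.1) is equivalent to $(\partial_y^2-\beta^2)(\partial_y^2-k^2)w=0$, so its solution space has dimension four. By (3.5) and (3.6), a solution vanishes if $U$ and $w$ vanish at both ends. Hence these four boundary values can be prescribed freely.

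*Step 2: the interface matrix.* For $\xi\in\mathbb C^2$, solve (3.1) with zero defects and $(U,w)(0)=\xi$. Define
$$\mathsf A\xi=\big(-[\![\mu(U'+kw)]\!],\ [\![q-2\mu w']\!]+\sigma k^2w(0)/\lambda\big),\qquad m=\frac{b^2}{|k|}+\frac{|k|^2}{|\lambda|}.$$
Since $U'+kw=\zeta+2kw$ and $w'=kU$, (3.6) gives
$$|\mathsf A_{11}|+|\mathsf A_{12}|+|\mathsf A_{21}|\lesssim b,\qquad|\mathsf A_{22}|\lesssim m.\tag{3.7}$$

With $S=\mu(U'+kw)$, the first two equations of (3.1) read
$$\rho\lambda U-S'+2\mu k^2U+kq=0,\qquad \rho\lambda w+kS-(2\mu w'-q)'=0.$$
Multiply them by $\bar w'/k$ and $\bar w$, add, and integrate. The pressure cancels, and $\mathfrak a:=(\bar w'(0)/k,\bar w(0))\cdot\mathsf A\xi$ equals
$$\int_I\mu\Big(\frac{|w''|^2}{k^2}+2\operatorname{Re}(w''\bar w)+k^2|w|^2+4|w'|^2\Big)+\lambda\int_I\rho\Big(\frac{|w'|^2}{k^2}+|w|^2\Big)+\frac{\sigma k^2}{\lambda}|w(0)|^2.$$
Let $a_0,a_1,a_2$ be these three terms with $k,\lambda$ replaced by $|k|,|\lambda|$. The integrand of $a_0$ is nonnegative, and $w\in H_0^2(I)$. Bounding $\mu$ by constants and integrating by parts gives
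$$a_0\approx\int_I\big(|w''/k|^2+|w'|^2+|kw|^2\big).$$
Consequently, for some $|\vartheta|\le\pi/2$,
$$\mathfrak a=a_0+e^{i\vartheta}a_1+e^{-i\vartheta}a_2+O(\varepsilon)(a_0+a_1+a_2).$$

The sum of the first three terms has modulus at least $a_0$, and also at least $|a_1-a_2|-a_0$. Moreover $\min(a_1,a_2)\lesssim a_0$. Indeed, $a_1\lesssim a_0$ if $|\lambda|\le|k|^2$, and otherwise $a_2\lesssim|w(0)|^2\lesssim a_0$. For small $\varepsilon$ we conclude that
$$|\mathfrak a|\gtrsim a_0+a_1+a_2\gtrsim b|\xi_1|^2+m|\xi_2|^2.$$
The last step uses $r|f(0)|^2\le\int_I(|f'|^2+r^2|f|^2)$ for $f\in H_0^1(I)$, with $(f,r)=(U,b)$ and $(w,|k|)$. Thus $\mathsf A$, multiplied on both sides by $\operatorname{diag}(b,m)^{-1/2}$, has a uniformly bounded inverse. In particular,
$$|\det\mathsf A|\gtrsim bm.\tag{3.8}$$

*Step 3: boundary values.* Put $\delta_t=\delta_1+|k|\delta_2/b$ and $\delta_n=\delta_1+\delta_2$, so that $|k|\delta_n/b\lesssim\delta_t\lesssim\delta_n$. By (3.6), the bounds
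$$b|U|_\partial\lesssim\delta_t,\qquad b^2|w|_\partial/|k|\lesssim\delta_n\tag{3.9}$$
imply
$$|\zeta|_\partial+|U'+kw|_\partial\lesssim\delta_t,\qquad |q|_\partial+|w'|_\partial\lesssim\delta_n.\tag{3.10}$$

The solution of (3.1) with the prescribed defects and $(U,w)(0-)=0$ satisfies (3.9). Add to it the solution from Step 2, and eliminate $h=(\xi_2+g_3)/\lambda$. Then (3.2) becomes $\mathsf A\xi=r$, where
$$|r_1|\lesssim\delta_t,\qquad |r_2|\lesssim(1+|k/\lambda|)\delta_n.$$
By (3.8) there is a unique solution. It is holomorphic because the coefficients of the problem are.

We have $m\ge b^2/|k|$ and $|\lambda|m\gtrsim|\lambda|+|k|^2\approx b^2$. Hence $|r_2|/m\lesssim|k|\delta_n/b^2$. Cramer's rule, (3.7) and (3.8) give
$$|\xi_1|\lesssim|r_1|/b+|r_2|/m,\qquad |\xi_2|\lesssim(|r_1|+|r_2|)/m.$$
So the full solution satisfies (3.9) and (3.10). The bound for $h$ now follows from (3.2).

*Step 4: the interior.* For a small constant $c>0$, put
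$$\Phi=\delta_1be^{-cbd}+\delta_n|k|e^{-c|k|d}\lesssim\delta_1\min(b,1/d)+\delta_2\min(|k|,1/d).$$
By (3.4) and (3.10), $b|\zeta|+|\zeta'|+|kq|+|q'|\lesssim\Phi$. Hence $|\lambda\mathbf u|\lesssim\Phi$ by (3.5).

The Dirichlet Green function $\mathcal G$ of $\partial_y^2-k^2$ on a layer satisfies $|k\mathcal G|+|\partial_y\mathcal G|\lesssim e^{-|y-\tilde y|\operatorname{Re}k}$. Apply it to $w''-k^2w=k\zeta$, where $|\zeta|\lesssim\delta_ne^{-c|k|d}$ and $|kw|_\partial\lesssim\delta_n$. This gives $|k^2w|+|kw'|+|w''|\lesssim\Phi$. The remaining bounds follow from $k^2U=kw'$, $kU'=w''$ and $U''=\zeta'+kw'$.

*Step 5: the scalar problem.* Here $Z''=\beta^2Z$. The solution with zero defect and $Z(0)=1$ has
$$|[\![\mu Z']\!]|=\Big|\int_I\big((\rho\lambda+\mu k^2)|Z|^2+\mu|Z'|^2\big)\Big|\gtrsim\int_I\big(b^2|Z|^2+|Z'|^2\big)\gtrsim b.$$
Lifting the defect as in Step 3 gives unique solvability and $b|Z|_\partial\lesssim b|\langle Z\rangle|+|g_0|$. Now apply (3.4). ∎

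## 4. Maximal regularity

Let $(\nu,\tau)$ be the positively oriented orthonormal frame on $\partial G$, with $\partial_\tau\nu=\kappa\tau$. Write $u=(v,w)$ with $v$ horizontal. If $v\cdot\nu=0$ on $S_1$, then $\nu\cdot\partial_\tau v=-\kappa\,v\cdot\tau$ there. The slip conditions in (1.1) are therefore equivalent to
$$v\cdot\nu=0,\qquad\partial_\nu w=0,\qquad\tau\cdot\partial_\nu v=\kappa\,v\cdot\tau.\tag{4.1}$$
Given the first condition, the last says that $\operatorname{curl}_xv=2\kappa\,v\cdot\tau$.

Call $u$ *admissible* if it satisfies (4.1), $\operatorname{div}u=0$ in $\dot\Omega$, $[\![u]\!]=0$ on $\Sigma$, and $u=0$ on $S_2$. Then $\int_Gw\,dx=0$ for each $y$. We use three Banach spaces.

- $X$ consists of the pairs $(u,h)\in W_p^{2-2/p}(\dot\Omega)^3\times E^{3-2/p}$ with $u$ admissible.
- $\mathbb E$ consists of the triples $z=(u,q,h)$ with $u\in\mathbb U^3$ admissible, $q\in L_p(W_p^1(\dot\Omega))$, $\int_\Omega q=0$, and $h\in W_p^1(E^{2-1/p})\cap L_p(E^{3-1/p})$.
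- $\mathbb F=L_p(L_p(\Omega))^3\times\{g\in\mathbb Y^2:g\cdot\nu=0\text{ on }\partial G\}\times L_p(W_p^{1-1/p}(G))\times L_p(E^{2-1/p})$.

We write $z(t)=(u(t),h(t))$. This defines a bounded map $\mathbb E\to C([0,T];X)$. The subspace ${}_0\mathbb E$ is defined by $z(0)=0$. The subspace ${}_0\mathbb F$ is defined by the vanishing of the second component at $t=0$.

By (T4) and (4.1), the linearization of (1.1) is a bounded operator $\mathbb L:\mathbb E\to\mathbb F$:
$$\mathbb Lz=\begin{pmatrix}\rho\partial_tu-\mu\Delta u+\nabla q\\ -[\![\mu(\partial_yv+\nabla_xw)]\!]\\ [\![q-2\mu\partial_yw]\!]-\sigma\Delta_xh-\gamma h\\ \partial_th-w|_\Sigma\end{pmatrix}.\tag{4.2}$$
If $\mathbb Lz=0$, multiplying the first component by $\bar u$ and integrating by parts gives
$$\frac d{dt}\Big(\int_\Omega\rho|u|^2+\int_G\big(\sigma|\nabla_xh|^2-\gamma|h|^2\big)\Big)=-\int_\Omega\mu|Du|^2.\tag{4.3}$$

**Proposition 3.** *For every $T>0$, the operator $\mathbb L:{}_0\mathbb E\to{}_0\mathbb F$ is an isomorphism, and the trace $\mathbb E\ni z\mapsto z(0)\in X$ has a bounded right inverse.*

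*Proof.* The trace, Korn and Poincaré inequalities give $|\frac d{dt}\int_G|h|^2|\lesssim\|\nabla_xh\|_2\|Du\|_2$. So (4.3) and Gronwall's lemma show that $\mathbb L$ is injective on ${}_0\mathbb E$.

For existence, we first replace the condition $\operatorname{curl}_xv=2\kappa\,v\cdot\tau$ by $\operatorname{curl}_xv=0$. Call the resulting spaces $X^\flat$ and $\mathbb E^\flat$.

*Step 1: separation of variables.* Put $R=\nabla_x\Lambda^{-1}$ and $\tilde E=\nabla_x^\perp W_{p,0}^1\oplus\mathcal N$. Define $\tilde\Lambda$ on $\tilde E$ by
$$\tilde\Lambda\nabla_x^\perp\psi=\nabla_x^\perp(-\Delta_D)^{1/2}\psi,\qquad \tilde\Lambda|_{\mathcal N}=1.$$
By (T1), it is similar to $(-\Delta_D)^{1/2}\oplus1$, so (T2) applies to it. Let $\tilde E^s$ be its scale.

For $0\le s\le2$, the map $(U,Z)\mapsto v=RU+Z$ identifies $E^s\times\tilde E^s$ with the fields in $W_p^s(G)^2$ satisfying on $\partial G$
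$$v\cdot\nu=0\ \text{ if }s>1/p,\qquad\operatorname{curl}_xv=0\ \text{ if }s>1+1/p.\tag{4.4}$$
For $s=0$ this is the Hodge decomposition. For $s\ge1$, apply (T1) to $\Lambda U=-\operatorname{div}_xv$ and $\Delta_x\psi=\operatorname{curl}_xv$. For $0<s<1$, interpolate. If $n$ is a $C^1$ extension of $\nu$, the splitting $v=(n\cdot v)n+(v-(n\cdot v)n)$ reduces this interpolation to the scalar Dirichlet case.

Let $\Pi$ be the projection onto $\mathcal N$. Under the conditions (4.4),
$$\operatorname{div}_xv=-\Lambda U,\qquad(-\Delta_x+\Pi)v=R\Lambda^2U+\tilde\Lambda^2Z.$$
Define $\mathbb L^\flat:\mathbb E^\flat\to\mathbb F$ by (4.2), with $\gamma=0$ and with $(\mu\Pi v,0)$ added to the first component. Write the data as
$$\big((Rf_U+f_Z,f_w),\ Rg_1+g_0,\ g_2,\ g_3\big).$$
The horizontal means of $f_w$ and $g_2$ are absorbed by adding a function of $(t,y)$ to $q$, so assume that they vanish. The equation for $\mathbb L^\flat$ is then exactly (3.1)–(3.3), with zero defects and forcing terms $f_U,f_w,f_Z$. Here $(\lambda,k)$ is replaced by $(\partial_t,\Lambda)$ in (3.1)–(3.2) and by $(\partial_t,\tilde\Lambda)$ in (3.3). Statements about $Z$ and $g_0$ below refer to $\tilde\Lambda$.

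*Step 2: boundary data.* Suppose there is no forcing, and prescribe data with
$$B\langle U\rangle,\ g_1,\ B\langle Z\rangle,\ g_0\in Y_B,\qquad B^2\Lambda^{-1}\langle w\rangle,\ g_2,\ \Lambda g_3\in Y_\Lambda.\tag{4.5}$$
Apply the calculus (T2) to the solution symbols of Lemma 2. By Lemma 1,
$$\partial_tU,\ \Lambda^2U,\ \Lambda U',\ U'',\ \Lambda q,\ q'\in L_p(I_j;\mathcal X),$$
and $w$ and $Z$ have the same regularity as $U$. Bounded symbols act on $Y_\Lambda\supset Y_B$, so $\Lambda^2h,\ \partial_t\Lambda h\in Y_\Lambda$. By (T1) and (2.1), these are the regularities required in $\mathbb E^\flat$, with zero initial values.

For data in the domain of a high power of $B$, the equations and boundary conditions follow from those for the symbols. By density they hold for all data (4.5).

We will use this solution to remove defects. Suppose $U,w,Z$ have the above regularity on each layer, with arbitrary initial values, and $w'=\Lambda U$. *If their defects vanish at $t=0$, then the defects satisfy (4.5).* For $U$ and $Z$ this follows from the trace theorems and (2.1). For $w$, the function $(\partial_t+\Lambda^2)\Lambda^{-1}w$ has $y$-derivative $(\partial_t+\Lambda^2)U$. It therefore lies in $\mathcal W^1(\Lambda)$ and has traces in $Y_\Lambda$.

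*Step 3: forcing.* Take data in ${}_0\mathbb F$. By (2.1) and (4.4), the $g_i$ satisfy (4.5). For each layer, extend the forcing by zero to $y\in\mathbb R$. Using (T3) and the constants $\rho,\mu$ of that layer, set
$$
\begin{aligned}
q&=\Lambda(\Lambda^2-\partial_y^2)^{-1}f_U-\partial_y(\Lambda^2-\partial_y^2)^{-1}f_w,\\
(U,w)&=(\rho\partial_t+\mu\Lambda^2-\mu\partial_y^2)^{-1}(f_U-\Lambda q,\ f_w-q'),\\
Z&=(\rho\partial_t+\mu\tilde\Lambda^2-\mu\partial_y^2)^{-1}f_Z.
\end{aligned}
$$
The operators commute, so $w'=\Lambda U$. We have $U,w,Z\in\mathcal W^2(B)$ and $q\in\mathcal W^1(\Lambda)$. Hence the defects and the errors in the interface conditions satisfy (4.5), and Step 2 removes them. This gives a bounded right inverse $\mathsf S:{}_0\mathbb F\to{}_0\mathbb E^\flat$ of $\mathbb L^\flat$.

*Step 4: initial values.* Let $((RU_0+Z_0,w_0),h_0)\in X^\flat$ and $s=2-2/p$. By (T1), (4.4) and the Fubini property of $W_p^s$, we have $U_0,w_0\in W_p^s(I_j;E)\cap L_p(I_j;E^s)$, and similarly for $Z_0$.

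The function $\Psi=\Lambda^{-1}w_0$ satisfies $\Psi'=U_0$. Extend $\Psi$ and $Z_0$ from $I_j$ to $\mathbb R$ by a higher-order reflection and a cutoff. Then $(\Psi',\Lambda\Psi)$ extends $(U_0,w_0)$ with the same regularity and satisfies $w_0'=\Lambda U_0$.

Apply $e^{-t(\Lambda^2-\partial_y^2)}$ to this pair and $e^{-t(\tilde\Lambda^2-\partial_y^2)}$ to $Z_0$, and restrict to $I_j$. By (T3) the resulting functions have the regularity of Step 2. They satisfy $w'=\Lambda U$, and their defects vanish at $t=0$. Remove the defects by Step 2. Together with $q=0$ and $h=e^{-t\Lambda}h_0$, the resulting velocity gives a bounded extension $X^\flat\to\mathbb E^\flat$.

*Step 5: return to the slip condition.* Choose $\alpha\in C^1(\overline G)^2$ with $\alpha=2\kappa\tau$ on $\partial G$, and put
$$Kv=\nabla_x^\perp\Delta_D^{-1}(\alpha\cdot v).$$
The field $Kv$ is divergence-free and tangent to $\partial G$, and its curl is $\alpha\cdot v$. The operator $K$ maps $L_p\to W_p^1$ and $W_p^1\to W_p^2$. With $1/r=1/2-1/p$,
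$$\|Kv\|_p\lesssim\|Kv\|_{W_2^1}\lesssim\|\alpha\|_r\|v\|_p.$$
We can make $\|\alpha\|_r$ arbitrarily small by supporting $\alpha$ near $\partial G$. Then $Q=(1-K)^{-1}$ exists on $L_p(G)^2$, and $\epsilon=\|Q-1\|_{L_p\to L_p}$ is as small as we wish.

Since $Q-1=KQ$, the operator $Q-1$ also maps $L_p\to W_p^1$ and $W_p^1\to W_p^2$. Moreover, $(v,w)$ is admissible exactly when $(v-Kv,w)$ satisfies the modified conditions. Thus $Q$, acting on $v$ alone, gives isomorphisms $X^\flat\to X$ and $\mathbb E^\flat\to\mathbb E$. This proves the assertion about the trace.

Finally,
$$\mathbb LQz-\mathbb L^\flat z=\Big(\big((\rho\partial_t-\mu\Delta)(Q-1)v-\mu\Pi v,\,0\big),\ -(Q-1)[\![\mu\partial_yv]\!],\ -\gamma h,\ 0\Big).$$
The operator $Q-1$ commutes with $\partial_t$ and $\partial_y$. Use its smallness where no $x$-derivative falls on it, and its smoothing property elsewhere. This gives
$$\|\mathbb LQz-\mathbb L^\flat z\|_{\mathbb F}\le C\epsilon\|z\|_{\mathbb E^\flat}+C_\alpha\big(\|v\|_{L_p(W_p^{3/2}(\dot\Omega))}+\|h\|_{L_p(W_p^1(G))}\big),$$
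with $C$ independent of $\alpha$. By Aubin–Lions, the bracket is a compact seminorm on $\mathbb E^\flat$.

Choose $\alpha$ so that $C\epsilon\|\mathsf S\|\le1/2$, and write $\mathbb LQ\mathsf S=1+\mathsf R$ on ${}_0\mathbb F$. For $0\le\vartheta\le1$, the operator $1+\vartheta\mathsf R$ is bounded below modulo a compact seminorm, hence semi-Fredholm. So $1+\mathsf R$ has index zero. It is injective because $\mathbb L$, $Q$ and $\mathsf S$ are. It is therefore surjective, and so is $\mathbb L$. ∎

## 5. Local solutions

**Flattening.** For small $h\in E^{3-2/p}$, put
$$\theta=\chi(y)e^{-y^2\Lambda^2}h,\qquad\Theta(x,y)=(x,y+\theta),\qquad J=1+\partial_y\theta.$$
For $n\in\{2,3\}$ and $i+j\le n$ we have $|k^j\partial_y^ie^{-y^2k^2}|\lesssim|k|^{n-1}\min(|k|,1/|y|)$. By Lemma 1, $h\mapsto\theta$ maps $E^{n-1/p}$ into $W_p^n(\dot\Omega)$. By interpolation it maps $E^{3-2/p}$ into $W_p^{3-1/p}(\dot\Omega)$, which embeds in $C^2$ on each closed layer.

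For $h$ as in $\mathbb E$, it follows that $\nabla\theta\in\mathbb U^3$ and $\partial_t\theta\in L_p(W_p^2(\dot\Omega))$. Also $\theta=h$ and $J=1$ on $\Sigma$, while $\partial_\nu\theta=0$ on $S_1$.

Following Beale, define $u=(v,w)$ and $q$ by
$$\hat V:=V\circ\Theta=\big(v/J,\ w+v\cdot\nabla_x\theta/J\big),\qquad q=P\circ\Theta.\tag{5.1}$$
Spatial derivatives transform into $\nabla^\theta=\nabla-J^{-1}(\nabla\theta)\partial_y$. Hence $J(\operatorname{div}V)\circ\Theta=\operatorname{div}u$, and $\hat V\cdot N=w$ on $\Sigma$.

The slip conditions are also preserved. Since $\partial_\nu\theta=\partial_\nu J=0$ on $S_1$, the conditions (4.1) are invariant under composition with $\Theta$ and under division of $v$ by $J$. Differentiating $\partial_\nu\theta=0$ along $\partial G$ gives $\tau\cdot(\nabla_x^2\theta)\nu=-\kappa\partial_\tau\theta$. So, for $v$ as in (4.1),
$$\partial_\nu(v\cdot\nabla_x\theta)=(\tau\cdot\partial_\nu v)\partial_\tau\theta-\kappa(v\cdot\tau)\partial_\tau\theta=0.\tag{5.2}$$
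Thus $u$ is admissible exactly when $V$ is continuous, divergence-free, and satisfies the wall conditions.

This change of variables preserves the spaces of Section 1. The map $(\Theta^0)^{-1}\circ\Theta$ and its inverse are uniformly $C^2$ on each layer and have time derivatives in $L_p$. Composition with them therefore preserves $W_p^s(\dot\Omega)$ for $s\le2$. It also preserves $\mathbb U$, whose elements have bounded gradients. The coefficients in (5.1) lie in the algebra $\mathbb U$, and at fixed time in the algebra $W_p^{2-2/p}(\dot\Omega)$. In particular, for small $h$,
$$\|(V,h)\|\approx\|(u,h)\|_X.$$

**The transformed equations.** Let $D^\theta$ be the symmetric gradient formed with $\nabla^\theta$, and write $[\![\mu D^\theta\hat V]\!]N=(\mathsf t_x,\mathsf t_y)$. Then (1.1) becomes $\mathcal P(z)=0$ for $z\in\mathbb E$, where
$$\mathcal P(z)=\begin{pmatrix}\rho(\partial_t-J^{-1}\partial_t\theta\,\partial_y+\hat V\cdot\nabla^\theta)\hat V-\mu(\nabla^\theta\cdot\nabla^\theta)\hat V+\nabla^\theta q\\ -\mathsf t_x-\mathsf t_y\nabla_xh\\ [\![q]\!]-\mathsf t_y-\sigma\mathcal H(h)-\gamma h\\ \partial_th-w|_\Sigma\end{pmatrix}.$$
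We claim that $\mathcal P:\mathbb E\to\mathbb F$ is smooth near zero, with
$$\mathcal P(0)=0,\qquad\mathcal P'(0)=\mathbb L.\tag{5.3}$$

By (T4), $\hat V\in\mathbb U^3$ depends smoothly on $z$ and equals $u$ to first order. Each term of the first component is a product of bounded factors and at most one $L_p$ factor. In the second and third components, every term except $[\![q]\!]$ is a smooth expression in the algebra $\mathbb Y$. This includes $\nabla_x^2h$, which is a trace of derivatives of $\nabla_x\theta\in\mathbb U^2$. On $\partial G$ we have $N\perp\nu$ and $(DV)\nu\parallel\nu$. Hence $\nu\cdot\mathsf t_x=0$, and the second component is tangent to $\partial G$. This proves the claim.

**Proposition 4.** *For each $T>0$, every sufficiently small $z_0\in X$ corresponding to a point of $\mathcal{PM}$ generates a unique strong solution on $[0,T]$. It stays in $\mathcal{PM}$ and satisfies $\|z\|_{\mathbb E}\le C_T\|z_0\|_X$.*

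*Proof.* By Proposition 3, extend $z_0$ to $z_*\in\mathbb E$ with $\|z_*\|\lesssim\|z_0\|$. The condition $[\![\mu DV_0]\!]N\parallel N$ says that $\mathcal P(z)\in{}_0\mathbb F$ for small $z\in z_*+{}_0\mathbb E$. On this affine space put
$$\mathcal T(z)=z-\mathbb L^{-1}\mathcal P(z).$$
By (5.3), $\mathcal T$ has Lipschitz constant at most $1/4$ on a ball about $z_*$ whose radius is independent of the small datum. Also $\|\mathcal T(z_*)-z_*\|\lesssim\|z_0\|$. The contraction principle gives a solution $z$ with the stated bound. By continuity, the conditions defining $\mathcal{PM}$ hold at every time.

Suppose another strong solution agrees with $z$ up to time $t_0$. Let $e$ be the difference on $[0,t_1]$. Its norm tends to zero as $t_1\downarrow t_0$. Reflect $e$ evenly at $t_1$ and continue by zero, obtaining $\hat e\in{}_0\mathbb E$ with $\|\hat e\|\le2\|e\|$. Since $\mathcal P(z+\hat e)$ vanishes on $(0,t_1)$, so does $\mathbb L^{-1}\mathcal P(z+\hat e)$, by injectivity on that interval. Thus $e=\mathcal T(z+\hat e)-\mathcal T(z)$ there, and $\|e\|\le\frac12\|e\|$. So $e=0$, and uniqueness follows. ∎

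The last two components of $\mathcal P(z)=0$ also give $[\![q]\!]\in\mathbb Y$ and $h\in W_p^{2-1/2p}(L_p(G))$. These solutions therefore have all the regularity listed in [W1].

## 6. Stability

Assume $\gamma<\sigma\lambda_1$. Let $X^0\subset X$ be the subspace where $[\![\mu(\partial_yv+\nabla_xw)]\!]=0$. By Proposition 3, the equation $\mathbb Lz=0$ defines a strongly continuous semigroup $S(t)$ on $X^0$.

*The operator $S(1)$ is compact.* If $\mathbb Lz=0$ on $[0,1]$, then $tz=\mathbb L^{-1}(\rho u,0,0,h)$. The map $z\mapsto(\rho u,0,0,h)$ is compact from $\mathbb E$ to ${}_0\mathbb F$ by Aubin–Lions. Evaluate at $t=1$.

*Every eigenvalue has negative real part.* Suppose $e^{\lambda t}(u,q,h)$ solves $\mathbb Lz=0$ with $\operatorname{Re}\lambda\ge0$. The quadratic form in (4.3) is positive definite, because $\gamma<\sigma\lambda_1$ and $h$ has mean zero. Hence $Du=0$, and $u=0$ by Korn's inequality. Then $q$ is constant in each layer, so $\sigma\Delta_xh+\gamma h$ is constant. Testing with $\bar h$ gives $h=0$.

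Let $r$ be the spectral radius of $S(1)$. If $r>0$, then $S(1)$ has an eigenvalue of modulus $r$. Its eigenspace is finite-dimensional and invariant under $S(t)$. It therefore contains a solution proportional to $e^{\lambda t}$ with $|e^\lambda|=r$. Consequently $s_*=\log r<0$. Given $\eta\in[0,-s_*)$, the spectral radius formula provides an integer $T$ with
$$\|S(T)\|\le\tfrac12e^{-\eta T}.$$

The operator $\mathbb L:\mathbb E\to\mathbb F$ on $[0,T]$ has a bounded right inverse. To construct it, reflect the data evenly to $[-T,0]$ and multiply them there by $1+t/T$. Then apply Proposition 3 on $[-T,T]$ and restrict.

Now let $z$ be the solution from Proposition 4. By (5.3),
$$\|\mathbb Lz\|=\|\mathbb Lz-\mathcal P(z)\|\lesssim\|z_0\|_X^2.$$
Choose $z_1\in\mathbb E$ with $\mathbb Lz_1=\mathbb Lz$ and $\|z_1\|\lesssim\|z_0\|_X^2$. Then $z-z_1$ is an orbit of $S(t)$. For small $z_0$ we obtain
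$$\|z(T)\|_X\le\tfrac12e^{-\eta T}\|z_0\|_X+C\|z_0\|_X^2\le e^{-\eta T}\|z_0\|_X.$$
Iterating gives a global solution with $\|z(nT)\|_X\le e^{-\eta nT}\|z_0\|_X$. Proposition 4 controls the intermediate times. This proves part 1. ∎

**Remark.** One cannot take $M=1$. Let $\varphi_1$ be a Neumann eigenfunction for $\lambda_1$, scaled so that $\ell(h)=\int_Gh\varphi_1$ has norm one on $E^{3-2/p}\subset W_p^{3-2/p}(G)$. By reflexivity there is a small $h_0\ne0$ with $\ell(h_0)=\|h_0\|$. Take $V_0=0$. The estimate with $M=1$ would give
$$\|V\circ\Theta^0(t)\|\le\|h_0\|-\|h(t)\|\le\ell(h_0-h(t))\lesssim\int_0^t\|V\circ\Theta^0\|.$$
Then $V\equiv0$ and $h\equiv h_0$, which contradicts decay.

## 7. Instability

We work in the physical variables. Define the potential energy, total energy and dissipation by
$$\mathcal V(h)=\int_G\Big(\sigma(|N|-1)-\frac\gamma2h^2\Big),\qquad \mathcal E=\frac12\int_\Omega\rho|V|^2+\mathcal V(h),\qquad\mathcal D=\frac12\int_\Omega\mu|DV|^2.$$
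Choose $\varepsilon_0$ so small that states of norm at most $\varepsilon_0$ satisfy Proposition 4 with $T=1$, and have their interface inside the region where $\chi\equiv1$.

**Proposition 5.** *A solution starting in $\mathcal{PM}$ with norm less than $\varepsilon_0$ and $\mathcal E(0)<0$ reaches norm $\varepsilon_0$ by time $C|\mathcal E(0)|^{-2}$.*

*Proof.* Suppose the norm is at most $\varepsilon_0$ on $[0,T]$. All constants below are independent of $T$.

Let $\xi(t)\in H^1(\Omega)^3$ be divergence-free, tangent to $S_1$, and zero on $S_2$. Multiply (1.1) by $\xi$ and integrate by parts. Since $\rho$ is transported by $V$,
$$\frac d{dt}\int_\Omega\rho V\cdot\xi-\int_\Omega\rho V\cdot(\partial_t\xi+V\cdot\nabla\xi)+\frac12\int_\Omega\mu DV:D\xi=\int_G(\sigma\mathcal H(h)+\gamma h)\,\xi|_\Gamma\cdot N.\tag{7.1}$$
This holds whenever $\xi\in H^1((0,T)\times\Omega)^3$, as is the case for both choices below. The choice $\xi=V$ gives $\frac d{dt}\mathcal E=-\mathcal D$. Hence
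$$\mathcal V(h(t))\le\mathcal E(0),\qquad\int_0^T\mathcal D\,dt\le C.\tag{7.2}$$

Now choose
$$\xi=\big(\chi'(y)\nabla_x(-\Delta_N)^{-1}h,\ \chi(y)h\big).$$
This field is divergence-free, tangent to $S_1$, and zero on $S_2$. On $\Gamma$ it equals $(0,h)$, so $\xi\cdot N=h$. Since $|\nabla_xh|^2=|N|^2-1$, the right side of (7.1) is
$$\int_G\Big(\gamma h^2-\sigma\frac{|\nabla_xh|^2}{|N|}\Big)=-2\mathcal V(h)+\sigma\int_G\frac{(|N|-1)^2}{|N|}\ \ge\ 2|\mathcal E(0)|.$$

For the left side, $\|\xi\|_{H^1}\lesssim\|h\|_{H^1}\le C$. The graphs $\Gamma(t)$ are uniformly Lipschitz, so the trace, Sobolev and Korn inequalities give
$$\|\partial_t\xi\|_2\lesssim\|\partial_th\|_2\lesssim\|V\|_{H^1}\lesssim\mathcal D^{1/2},\qquad\|V\|_4\lesssim\mathcal D^{1/2}.$$
Thus (7.1) implies
$$2|\mathcal E(0)|\le\frac d{dt}\int_\Omega\rho V\cdot\xi+C\mathcal D+C\mathcal D^{1/2}.$$
The quantity $\int_\Omega\rho V\cdot\xi$ is bounded. Integrating and using (7.2), we find
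$$2|\mathcal E(0)|\,T\le C+C\sqrt T.$$
Since $|\mathcal E(0)|$ is bounded, $T\le C|\mathcal E(0)|^{-2}$. By Proposition 4 the solution continues as long as its norm is at most $\varepsilon_0$. The norm is continuous in time, so it must reach $\varepsilon_0$. ∎

Finally, let $\gamma\ge\sigma\lambda_1$. For small $a\ne0$, the datum $(V_0,h_0)=(0,a\varphi_1)$ lies in $\mathcal{PM}$. Since $\sqrt{1+r}-1<r/2$ for $r>0$,
$$\mathcal E(0)<\frac{a^2}2(\sigma\lambda_1-\gamma)\int_G\varphi_1^2\le0.$$
Proposition 5 applies to these arbitrarily small data. This proves part 2. ∎

## References

- [A] H. Amann, *Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems*, Teubner-Texte Math. 133 (1993), 9–126.
- [B] J. T. Beale, *Large-time regularity of viscous surface waves*, Arch. Rational Mech. Anal. 84 (1984), 307–352.
- [C] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability*, Oxford, 1961.
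- [DR] X. T. Duong, D. W. Robinson, *Semigroup kernels, Poisson bounds, and holomorphic functional calculus*, J. Funct. Anal. 142 (1996), 89–128.
- [KW] N. J. Kalton, L. Weis, *The $H^\infty$-calculus and sums of closed operators*, Math. Ann. 321 (2001), 319–345.
- [LLM] F. Lancien, G. Lancien, C. Le Merdy, *A joint functional calculus for sectorial operators with commuting resolvents*, Proc. London Math. Soc. 77 (1998), 387–414.
- [MPS] U. Massari, M. Padula, S. Shimizu, *Loss of control of motions from initial data for pending capillary liquid*, Quart. Appl. Math. 69 (2011), 569–601.
- [PaS] M. Padula, V. A. Solonnikov, *On stability of equilibrium figures of a uniformly rotating liquid drop in n-dimensional space*, RIMS Kôkyûroku Bessatsu B1.
- [PS1] J. Prüss, G. Simonett, *On the two-phase Navier–Stokes equations with surface tension*, Interfaces Free Bound. 12 (2010), 311–345.
- [PS2] J. Prüss, G. Simonett, *On the Rayleigh–Taylor instability for the two-phase Navier–Stokes equations*, Indiana Univ. Math. J. 59 (2010), 1853–1871.
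- [PS3] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
- [T] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, 2nd ed., Barth, 1995.
- [WT] Y. Wang, I. Tice, *The viscous surface-internal wave problem: nonlinear Rayleigh–Taylor instability*, arXiv:1109.5657.
- [WTK] Y. Wang, I. Tice, C. Kim, *The viscous surface-internal wave problem: global well-posedness and decay*, arXiv:1109.1798.
- [Wa] K. Watanabe, *Local well-posedness of incompressible viscous fluids in bounded cylinders with 90°-contact angle*, arXiv:2008.05617.
- [W1] M. Wilke, *Rayleigh–Taylor instability for the two-phase Navier–Stokes equations with surface tension in cylindrical domains*, arXiv:1703.05214.
- [W2] M. Wilke, *On the Rayleigh–Taylor instability for the two-phase Navier–Stokes equations in cylindrical domains*, Interfaces Free Bound. 24 (2022), 487–531.
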